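# Optimal lifting of kernels for hitting minors under structural parameterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal F$ of graphs, $\mathcal F$-Minor Deletion asks whether at most $k$ vertices can be deleted from a graph so that no member of $\mathcal F$ remains as a minor. For families of connected graphs, Bougeret, Brandwein, and Sau proved that a polynomial kernel by solution size lifts to a polynomial kernel by the size of a modulator to elimination distance $\eta$. Their kernel has degree $2^{2^{\mathrm{poly}(\eta)}}$. They asked for the true dependence on $\eta$, and whether connectivity is needed. We answer both questions, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP}/\mathsf{poly}$.

For every family of connected graphs, the optimal degree of the lifting is $2^{\Theta(\eta)}$, $2^{\Theta(\eta\log\eta)}$, or $2^{2^{\Theta(\eta)}}$, and two explicit sequences of planar graphs decide which. The same trichotomy holds for treedepth modulators, where no kernel by solution size is needed. For disconnected graphs the lifting theorem is false, even when the modulator leaves a matching. We prove that a Turing version of it holds for every finite family.

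## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one whose size is bounded in terms of the parameter. If the bound is a polynomial, its degree measures the quality of the kernel. Solutions can be large even in simple graphs, so one looks for parameters smaller than the solution size. A standard choice is the size of a *modulator*, a vertex set $X$ such that $G-X$ belongs to a prescribed class.

For Vertex Cover, polynomial kernels are known for modulators to forests [18] and to bounded treedepth [4], and the minor-closed classes that allow one have been characterized [3]. Vertex Cover is the case $\mathcal F=\{K_2\}$ of $\mathcal F$-Minor Deletion. The general problem has a polynomial kernel by solution size when $\mathcal F$ contains a planar graph [10, 15]. Jansen and Pieterse [19] gave polynomial kernels for treedepth modulators whenever all graphs in $\mathcal F$ are connected. For Feedback Vertex Set, Dekker and Jansen [6] replaced treedepth by the elimination distance to forests.

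Write $\mathsf{ed}_{\mathcal F}$ for the elimination distance [5] to $\mathcal F$-minor-free graphs. Bougeret, Brandwein, and Sau [2, Theorem 1.1] proved the following lifting theorem. If the graphs in $\mathcal F$ are connected and the problem has a polynomial kernel in the size of a given solution, then for every $\eta$ it has a polynomial kernel in the size of a given modulator to $\mathsf{ed}_{\mathcal F}\le\eta$. Among the questions they leave open are the following two.

The first concerns the degree. Their upper bound is $2^{2^{\mathrm{poly}(\eta)}}$. Their lower bound, which applies to certain families and to every minor-closed, union-closed class of elimination distance $\eta$, has order $\eta^{1/11}$. For Vertex Cover with treedepth modulators, the degree is known to lie between $2^{\eta-4}$ and $2^{O(\eta^2)}$ [19, 4]; see also [17]. Ghazy, Greilhuber, and Hartmann [12] recently gave a general method that turns large blocking sets into lower bounds on the degree, for connected families.

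The second question is whether connectivity can be dropped. This matters, for example, for deletion to a surface, where disconnected obstructions occur.

**Our results.** The *flower* $\Phi_u$ consists of a *center* $c$, vertices $r_1,\dots,r_u$, and, for each $i$, a set of $u$ further vertices adjacent exactly to $c$ and $r_i$. It is thus made of $u$ copies of $K_{2,u}$ glued at $c$. A *connected family* is a finite nonempty family of connected graphs with at least two vertices each. Every connected family $\mathcal F$ has one of three types.

| Type | Condition | Examples of deletion problems |
|---|---|---|
| I | some $K_{2,u}$ has an $\mathcal F$-minor | Vertex Cover, Feedback Vertex Set, cactus, outerplanar |
| II | no $K_{2,u}$ has one, but some flower does | hitting paths on 6 vertices, or on 7 vertices |
| III | no flower has an $\mathcal F$-minor | treewidth or pathwidth $t\ge2$, treedepth $t\ge3$, planar |

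For an arbitrary family, $\widehat{\mathcal F}$ denotes the set of connected components of its members. An *$\mathcal F$-solution* of $G$ is a set $S$ such that $G-S$ is $\mathcal F$-minor-free. Constants hidden in asymptotic notation depend only on $\mathcal F$, except that $O_\eta$ may also hide a dependence on $\eta$. We assume $X\neq\emptyset$ and $\eta\ge2$.

**Theorem 1.1.** *Fix a finite nonempty family $\mathcal F$ of graphs and an integer $\eta$. Given $(G,X,k)$ with $\mathsf{ed}_{\widehat{\mathcal F}}(G-X)\le\eta$, one can compute in polynomial time a list of triples $(G_i,X_i,k_i)$ with the following properties.*

1. *$(G,k)$ is a yes-instance of $\mathcal F$-Minor Deletion if and only if some $(G_i,k_i)$ is.*
2. *$X_i$ is an $\mathcal F$-solution of $G_i$, and $k_i\le|X_i|=O_\eta(|X|^{e(\eta)})$, where $e(\eta)=2^{2^{O(\eta)}}$.*

*For a connected family, the list has at most one entry. Moreover, $e(\eta)=2^{O(\eta)}$ for type I and $e(\eta)=2^{O(\eta\log\eta)}$ for type II.*

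All three exponents are optimal, already for treedepth modulators.

**Theorem 1.2.** *Let $\mathcal F$ be a connected family and let $\eta$ be sufficiently large. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, $\mathcal F$-Minor Deletion parameterized by a modulator $X$ to treedepth at most $\eta$ has no kernel of bitsize $O(|X|^{d-\varepsilon})$ for any $\varepsilon>0$. Here $d=2^{\Omega(\eta)}$ for type I, $d=2^{\Omega(\eta\log\eta)}$ for type II, and $d=2^{2^{\Omega(\eta)}}$ for type III.*

**Corollary 1.3.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP}/\mathsf{poly}$ and let $\mathcal F$ be a connected family. The optimal degree of a kernel for $\mathcal F$-Minor Deletion parameterized by a modulator to treedepth at most $\eta$ is*
$$2^{\Theta(\eta)}\ \text{for type I},\qquad 2^{\Theta(\eta\log\eta)}\ \text{for type II},\qquad 2^{2^{\Theta(\eta)}}\ \text{for type III}.$$
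*The same holds for modulators to $\mathsf{ed}_{\mathcal F}\le\eta$ whenever the problem has a polynomial kernel in the size of a given solution. In particular, it holds whenever $\mathcal F$ contains a planar graph.*

Flowers are planar, so the last condition is automatic for types I and II. In type III, the hypothesis on the solution size is necessary for any polynomial kernel to exist, since a solution is itself a modulator.

For disconnected graphs, Theorem 1.1 lifts a polynomial kernel by solution size to a polynomial *Turing* kernel: it produces polynomially many small instances, of which one must be positive. An ordinary kernel cannot be obtained.

**Theorem 1.4.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, neither of the following has a polynomial kernel in $|X|$:*

1. *$\{2K_2,P_3\}$-Minor Deletion, when $G-X$ is a disjoint union of edges;*
2. *vertex deletion to any fixed closed surface other than the sphere, when $G-X$ is a disjoint union of copies of $K_5$.*

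The first problem asks for a remainder with at most one edge. It has a polynomial kernel by solution size and by vertex cover [9, 10]. Hence connectivity cannot be dropped from the main theorem of [2], nor from that of [19]. Turing kernels for some disconnected families, under a different parameter, appear in work of Donkers and Jansen [8].

**Organization.** Section 2 outlines the proofs and Section 3 fixes notation. Section 4 derives Theorem 1.1 from two ingredients, which are proved in Sections 5 and 6. Section 7 contains the lower bounds, and Section 8 lists open problems.

## 2 Summary of the techniques

We use the framework of Jansen and Pieterse [19]. The vertices of a component of $G-X$ are labeled by their neighbors in $X$. Such a component can be discarded if one of its minimum solutions leaves only harmless labeled fragments. Their marking argument applies once one knows that the absence of such a solution is always witnessed by few labels. The number of labels needed governs the degree of the kernel.

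Our first ingredient makes a fragment harmless as soon as it occurs a *constant* number of times with the same neighborhood. It also shows that only linearly many components contain other fragments.

The second ingredient bounds the number of labels. The corresponding proofs in [19, 2] run an induction over sets of remainders. For types I and II we use an encoding argument instead. Each essential label is found by descending the elimination forest, and the whole descent can be described with $O(\eta)$ or $O(\eta\log\eta)$ bits. For type III we use a search tree of constant depth at each level. The minor-free pieces at the bottom of the forest are handled by the argument of [2, Section 6], which extends one from [6].

The lower bounds follow the usual reduction from $d$-CNF-SAT [19, 17, 12]. The new element is a vertex that acts as a pointer: it stores one of many values while adding only one to the treedepth. In type II, $2m$ vertices store a permutation of $m$ elements. In type III, two pointers square the length of the clauses that can be expressed, up to a constant factor.

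## 3 Preliminaries

Graphs are finite and simple, and members of $\mathcal F$ have at least one vertex. Let $h\ge2$ bound the number of vertices of each member of $\mathcal F$. For a family $\mathcal H$, the minimum size of an $\mathcal H$-solution of $G$ is $\mathrm{opt}_{\mathcal H}(G)$.

**Elimination forests.** Let $\mathcal H$ consist of connected graphs. An *$\mathcal H$-elimination forest* of $G$ is a rooted forest whose nodes, called *parts*, are connected induced subgraphs of $G$. Its roots are the components of $G$. Each part $D$ is of one of two kinds:

- a *base*, which is $\mathcal H$-minor-free and has no children;
- a part with a *pivot* $v_D\in V(D)$, whose children are the components of $D-v_D$.

The *depth* is the largest number of pivots along a root-to-leaf path. The minimum depth is $\mathsf{ed}_{\mathcal H}(G)$, and the minimum depth of a forest without bases is the treedepth. We write $P(D)$ for the set of pivots of the proper ancestors of $D$. Note that $N(D)\subseteq P(D)$. For fixed $\eta$, a forest of depth at most $\eta$ can be found in polynomial time by trying all pivots and testing minors [22].

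If $S$ is a minimum $\mathcal H$-solution of $C$ and $P\subseteq V(C)$, then
$$\sum_{D\text{ component of }C-P}\bigl(|S\cap V(D)|-\mathrm{opt}_{\mathcal H}(D)\bigr)\le|P|,\tag{1}$$
and all terms are nonnegative. This holds because $P$, together with minimum solutions of the components, is a solution.

**Labeled graphs.** In a *labeled graph over $Z$*, each vertex carries a subset of $Z$. An *occurrence* is a pair consisting of a vertex and one of its labels. We obtain $C|_L$ from $C$ by erasing all labels outside $L$. In a labeled minor model, the branch set of each vertex must carry all labels of that vertex. A vertex *reaches* the vertices and labels of its component. The *weight* of a labeled graph $Q$ is $|V(Q)|+2|E(Q)|$ plus its number of occurrences.

A *$p$-fragment* is a connected labeled graph with at most $p$ vertices. A *$p$-fragment of $K$* is one that is a labeled minor of $K$. If $K$ is a subgraph of $J-A$, then $K^A$ is obtained by giving each vertex of $K$ its neighbors in $A$ as additional labels.

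**Definition 3.1.** A $p$-fragment is *frequent in $(J,A)$* if, for some $N\subseteq A$ with $|N|<h$, it is a minor of $K^A$ for at least $2p$ components $K$ of $J-A$ with $N(K)=N$. These components are its *witnesses*.

**Definition 3.2.** A labeled graph $C$ is *$(\mathcal H,\mathcal Q)$-blocked* if $C-S$ has a labeled $\mathcal Q$-minor for every minimum $\mathcal H$-solution $S$ of $C$.

We use the following two results.

**Proposition 3.3** ([2, Lemma 2.2]). *Fix a finite set $\mathcal H$ of connected graphs and an integer $\eta$. Given a labeled graph $C$ with $\mathsf{ed}_{\mathcal H}(C)\le\eta$, and a set $\mathcal Q$ of connected labeled graphs of bounded total weight, one can compute $\mathrm{opt}_{\mathcal H}(C)$ and decide whether $C$ is $(\mathcal H,\mathcal Q)$-blocked in polynomial time.*

**Proposition 3.4** ([7]). *For $d\ge3$ and $\varepsilon>0$, $d$-CNF-SAT on $n$ variables has no polynomial-time compression to $O(n^{d-\varepsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.*

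## 4 Proof assuming the two ingredients and consequences

For a connected family of type I, fix $u$ such that $K_{2,u}$ has an $\mathcal F$-minor. For type II, fix $u$ such that $\Phi_u$ has one. In both cases $\Phi_u$ has an $\mathcal F$-minor. For all other families put $u=1$. Set $p=\max(h^2+2h,\,u+1)$.

### 4.1 The two ingredients

The first lemma will be used for two constant fragment sizes.

**Lemma 4.1 (Frequent fragments).** *Let $J$ be a labeled graph and $A\subseteq V(J)$. Consider $\ell$-fragments for a fixed $\ell$, with frequency taken in $(J,A)$.*

*(a) Suppose that $J$ is $K_h$-minor-free and that each of its components carries fewer than $h$ distinct labels. Then $O(|A|)$ frequent fragments have a label in $A$. Among the components $K$ of $J-A$ with $N(K)\ne\emptyset$, only $O(|A|)$ are such that $K^A$ has a non-frequent fragment. If $J$ is unlabeled, the bound $O(|A|+1)$ holds among all components.*

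*(b) Let $Q$ be a labeled graph of weight at most $\ell-h$ that is not a minor of $J$. Obtain $J'$ by adding a labeled graph $U$ and edges between $U$ and $A$. If all fragments of $U^A$ are frequent, then $Q$ is not a minor of $J'$. If $Q$ is connected and is not a minor of $U$, it suffices that the fragments of $U^A$ with a label in $A$ be frequent.*

**Lemma 4.2 (Main Lemma).** *Let $\mathcal H$ be a nonempty set of connected graphs on at most $h$ vertices. Let $\mathcal Q$ be a set of $p$-fragments over $Z$ that contains $\mathcal H$ and every one-vertex graph with $h$ labels. Let $C$ be a connected labeled graph over $Z$ with $\mathsf{ed}_{\mathcal H}(C)\le\eta$. If $C$ is $(\mathcal H,\mathcal Q)$-blocked, then so is $C|_L$ for some $L\subseteq Z$ of size at most $\beta=2^{2^{O(\eta)}}$.*

*Suppose further that $\mathcal H=\mathcal F$ has type I or II, and that for every $z\in Z$ the set $\mathcal Q$ contains the star with $u$ leaves, each labeled $z$. Then one can take $\beta=2^{O(\eta)}$ for type I and $\beta=2^{O(\eta\log\eta)}$ for type II.*

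### 4.2 Proof of Theorem 1.1

**Lemma 4.3 (Reducing components).** *Let $\mathcal F'$ be a nonempty family of graphs with between $1$ and $h$ vertices. Let $\mathcal H$ be a set of connected graphs on at most $h$ vertices that contains all components of members of $\mathcal F'$. Suppose we are given $G$, a set $Z\subseteq V(G)$, and a collection $\mathcal D$ of components of $G-Z$, each with $\mathsf{ed}_{\mathcal H}\le\eta$. In polynomial time one can mark $O_\eta((|Z|+1)^{\beta+1})$ members of $\mathcal D$ so that every collection $\mathcal D'$ of unmarked members satisfies*
$$\mathrm{opt}_{\mathcal F'}(G)\le\mathrm{opt}_{\mathcal F'}\Bigl(G-\bigcup\mathcal D'\Bigr)+\sum_{D\in\mathcal D'}\mathrm{opt}_{\mathcal H}(D).$$
*If $\mathcal F'=\mathcal H=\mathcal F$ has type I or II, the smaller values of $\beta$ apply.*

*Proof.* Let $\tau=c(|Z|+1)$ for a sufficiently large constant $c$. Consider every nonempty $\mathcal H'\subseteq\mathcal H$, every $L\subseteq Z$ with $|L|\le\beta$, and every set $\mathcal Q'\supseteq\mathcal H'$ of $p$-fragments over $L$. For each such choice, mark $\tau$ members $D$ for which $D^Z$ is $(\mathcal H',\mathcal Q')$-blocked, or all of them if there are fewer. Proposition 3.3 gives the running time.

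Let $S$ be a minimum $\mathcal F'$-solution of $G-\bigcup\mathcal D'$, let $J$ be the graph it leaves, and put $A=Z\setminus S$. Let $\mathcal Q$ be the set of $p$-fragments over $A$ that are not frequent in $(J,A)$, and let $\mathcal H'=\mathcal H\cap\mathcal Q$. The set $\mathcal H'$ is nonempty, since otherwise the witnesses would contain a member of $\mathcal F'$ as a minor. A one-vertex graph with $h$ labels is never frequent. In types I and II we have $\mathcal H'=\mathcal F$, and the stars of Lemma 4.2 are not frequent, because $u$ witnesses together with $z$ would give a $\Phi_u$-minor. So Lemma 4.2 applies to $\mathcal H'$ and $\mathcal Q$.

We claim that $D^A$ is $(\mathcal H',\mathcal Q)$-blocked for fewer than $\tau$ marked $D$. For such a $D$, either $(D-S)^A$ has a $\mathcal Q$-minor, or $S\cap V(D)$ is an $\mathcal H'$-solution of $D$ that is not minimum. By Lemma 4.1(a), there are $O(|Z|+1)$ members of the first kind.

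To count the second kind, fix $h$ witnesses for each graph in $\mathcal H\setminus\mathcal H'$. They lie in $O(1)$ members of $\mathcal D$. Suppose $|Z|+1$ other marked members are of the second kind. Replace $S$ on these by minimum $\mathcal H'$-solutions, and add $Z$. The resulting set is smaller than $S$, so it leaves a model of some $F\in\mathcal F'$. Every component of $F$ modeled in an altered member belongs to $\mathcal H\setminus\mathcal H'$, and can be moved to an unused witness. This gives a model of $F$ in $J$, a contradiction. The claim follows.

Now let $D\in\mathcal D'$, and suppose that $D^A$ is $(\mathcal H',\mathcal Q)$-blocked. Take $L\subseteq A$ from Lemma 4.2, and let $\mathcal Q'$ consist of the members of $\mathcal Q$ with all labels in $L$. Then $D^Z$ is $(\mathcal H',\mathcal Q')$-blocked. Since $D$ is unmarked, so are $\tau$ marked members, contrary to the claim.

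Hence each $D\in\mathcal D'$ has a set $Y_D$ of size $\mathrm{opt}_{\mathcal H'}(D)\le\mathrm{opt}_{\mathcal H}(D)$ such that all $p$-fragments of $(D-Y_D)^A$ are frequent. By Lemma 4.1(b), $S\cup\bigcup_DY_D$ is an $\mathcal F'$-solution of $G$. ∎

Call $\mathcal H\subseteq\widehat{\mathcal F}$ *closed* if it contains every member of $\widehat{\mathcal F}$ that has an $\mathcal H$-minor. Let $\mathcal F[\mathcal H]$ arise from $\mathcal F$ by deleting, from each member, its components outside $\mathcal H$. If $\mathcal H$ is closed, then for every graph $J$:

> (2) $J$ is $\mathcal F[\mathcal H]$-minor-free if and only if the disjoint union of $J$ with at least $h$ copies of each graph in $\widehat{\mathcal F}\setminus\mathcal H$ is $\mathcal F$-minor-free.

Indeed, the added copies can host all components outside $\mathcal H$, and none in $\mathcal H$.

*Proof of Theorem 1.1.* Fix an $\widehat{\mathcal F}$-elimination forest of $G-X$ of depth at most $\eta$.

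**The algorithm.** A *guess* consists of:

- closed sets $\mathcal H_0\subseteq\mathcal H_1\subseteq\widehat{\mathcal F}$ such that every member of $\mathcal F$ has a component in $\mathcal H_0$;
- a set of at most $h\eta|\widehat{\mathcal F}|$ pivots that is closed under taking ancestors.

There are polynomially many guesses. For a connected family we use only the guess $\mathcal H_0=\mathcal H_1=\mathcal F$ with no pivots. Let $X_0$ be $X$ together with the guessed pivots, and let $\mathcal F'=\mathcal F[\mathcal H_1]$.

Process the forest from the top. In the first step, $Z=X_0$ and $\mathcal D$ is the set of components of $G-X_0$, all of which are parts. After that, there is one step for each surviving part $D\subseteq G-X_0$ with a pivot. In this step, $Z=X_0\cup P(D)\cup\{v_D\}$ and $\mathcal D$ is the set of children of $D$.

In each step, apply Lemma 4.3 to the current graph with $\mathcal F'$ and $\mathcal H_1$. Also mark all $D'\in\mathcal D$ with $\mathrm{opt}_{\mathcal H_0}(D')<\mathrm{opt}_{\mathcal H_1}(D')$. If there are more than $c'(|Z|+1)$ of these, for a sufficiently large constant $c'$, abandon the guess. Delete every unmarked $D'$ and subtract $\mathrm{opt}_{\mathcal H_1}(D')$ from the budget.

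Let $(G',k')$ be the result, and let $X'$ be $X_0$ together with the surviving pivots. We always have $|Z|\le|X|+O(\eta)$, so
$$|X'|=O_\eta\bigl(|X|^{\eta(\beta+1)}\bigr).$$
This gives the stated exponents. The graph $G'-X'$ is $\widehat{\mathcal F}$-minor-free, so $X'$ is an $\mathcal F'$-solution of $G'$.

Abandon the guess if $k'<0$. Otherwise add $|X'|+h$ copies of each graph in $\widehat{\mathcal F}\setminus\mathcal H_1$ to $G'$, and output this graph with $X'$ and $\min(k',|X'|)$. By (2), $X'$ is an $\mathcal F$-solution of the output graph, and the output is a yes-instance exactly when $\mathrm{opt}_{\mathcal F'}(G')\le k'$.

**Soundness.** If $\mathrm{opt}_{\mathcal F'}(G')\le k'$, then repeated use of Lemma 4.3 gives $\mathrm{opt}_{\mathcal F}(G)\le\mathrm{opt}_{\mathcal F'}(G)\le k$.

**Completeness.** Let $S$ be a minimum $\mathcal F$-solution of $G$ with $|S|\le k$. Let $\mathcal H_0$ consist of those $H\in\widehat{\mathcal F}$ for which there are no $h$ pairwise disjoint parts $D$ such that $D-S$ has an $H$-minor. This set is closed.

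Every $F\in\mathcal F$ has a component in $\mathcal H_0$. Otherwise, take a collection of $h$ such parts for each component of $F$. Choose a smallest part among all the collections, assign it to its component, and discard that collection. Any two parts are nested or disjoint, so the chosen part meets at most one part of each remaining collection; discard those parts too. Repeating this gives an $F$-minor in $G-S$, a contradiction.

Guess the pivots of all parts $D$ for which $D-S$ has an $\mathcal H_0$-minor. None of these parts is a base. For each $H\in\mathcal H_0$ there are fewer than $h$ minimal parts $D$ with an $H$-minor in $D-S$. So this is an admissible set of pivots, and $G-X_0-S$ is $\mathcal H_0$-minor-free. Finally, let $\mathcal H_1\supseteq\mathcal H_0$ be a minimal closed set for which $G-S$ is $\mathcal F[\mathcal H_1]$-minor-free. For a connected family, these choices give exactly the guess we use.

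Consider a step $(Z,\mathcal D)$. No $H\in\mathcal H_1\setminus\mathcal H_0$ is frequent in $(G-S,Z\setminus S)$. Otherwise, by Lemma 4.1(b), adding copies of the minors of $H$ to $G-S$ would create no $\mathcal F'$-minor, and these minors could be removed from $\mathcal H_1$. By Lemma 4.1(a), therefore, $D'-S$ is $\mathcal H_1$-minor-free for all but $O(|Z|+1)$ members $D'\in\mathcal D$.

Every component $D'$ of $G-Z$ satisfies $|S\cap V(D')|\ge\mathrm{opt}_{\mathcal H_0}(D')$. At most $|Z|$ of these inequalities are strict, because $Z$ together with minimum $\mathcal H_0$-solutions of the components is an $\mathcal F$-solution. So all but $O(|Z|+1)$ members of $\mathcal D$ satisfy
$$\mathrm{opt}_{\mathcal H_1}(D')\le|S\cap V(D')|=\mathrm{opt}_{\mathcal H_0}(D'),$$
and the guess is not abandoned in this step.

Every deleted part $D'$ satisfies $|S\cap V(D')|\ge\mathrm{opt}_{\mathcal H_0}(D')=\mathrm{opt}_{\mathcal H_1}(D')$. Thus $S\cap V(G')$ is an $\mathcal F'$-solution of $G'$ of size at most $k'$. ∎

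### 4.3 Consequences

*Proof of Corollary 1.3.* For a treedepth modulator, run the algorithm with a forest that has no bases. Then $V(G')=X'$, so the output is already a kernel. For a modulator to $\mathsf{ed}_{\mathcal F}\le\eta$, apply the assumed kernel to the output. This multiplies the degree by a constant depending only on $\mathcal F$. If $\mathcal F$ contains a planar graph, such a kernel exists by [10, 15]. The lower bounds follow from Theorem 1.2, since $\mathsf{ed}_{\mathcal F}$ is at most the treedepth. ∎

**Surfaces.** Every component of a minor-minimal obstruction to a surface is nonplanar. Theorem 1.1 therefore applies to deletion to any surface, with modulators to bounded elimination distance to planar graphs.

**Approximate kernels.** The theorem of [2] also lifts $\alpha$-approximate kernels for connected families. For $\alpha>1$ this can be done with no increase in the degree. Compute a minimum solution $Y$ of $G-X$, using Proposition 3.3 and self-reduction. If $|X|\le(\alpha-1)|Y|$, then $X\cup Y$ is already $\alpha$-approximate. Otherwise $X\cup Y$ is a solution of size less than $\alpha|X|/(\alpha-1)$, and the assumed kernel applies to it directly.

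## 5 Ingredient 1: Frequent fragments can be absorbed

*Proof of Lemma 4.1(a).* We begin with a standard counting argument (cf. [11]). There is a constant $\rho$ such that $K_h$-minor-free graphs are $\rho$-degenerate [20]. Start with $J^*=J[A]$ and go through the components $K$ of $J-A$. If $N(K)$ is not yet a clique of $J^*$, add one missing edge, which can be realized by contracting $K$.

The graph $J^*$ remains a minor of $J$, so this happens at most $\rho|A|$ times. Every other neighborhood is a clique of the final $J^*$. That graph has at most $2^\rho|A|$ nonempty cliques, each of size less than $h$. Thus there are $O(|A|)$ distinct nonempty neighborhoods, and $O(|A|)$ components with at least $h$ neighbors.

Fix a nonempty neighborhood $N$ with $|N|<h$. All components with neighborhood $N$ lie in one component of $J$. Their fragments therefore use a common set of fewer than $2h$ labels, and so there are $O(1)$ such fragments. Each non-frequent one occurs in fewer than $2\ell$ of these components. Summing over $N$ proves the first two bounds. If $J$ is unlabeled, the same count applies to $N=\emptyset$. ∎

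*Proof of Lemma 4.1(b).* Adding components preserves frequency, so we may assume that $U$ is connected. In the last case of the statement, we may also assume that $U$ has a neighbor in $A$. Contracting $U^A$ to one vertex gives a frequent fragment, so $|N(U)|<h$.

Suppose $J'$ has a model of $Q$. Choose a spanning tree of each branch set, and one edge of $J'$ for each edge of $Q$. Declare the following vertices *special*: one vertex of each tree, the ends of the chosen edges, and one carrier for each occurrence of $Q$. There are at most $\ell-h$ special vertices. Repeatedly delete non-special leaves of the trees, and call the resulting forest $T$. A *piece* is a component of $T-A$.

Let $N\subseteq A$ with $|N|<h$. Consider the pieces that lie in components of $J'-A$ with neighborhood $N$. Such a piece either contains a special vertex or is joined in $T$ to at least two vertices of $N$. Since $T$ is acyclic, fewer than $h$ pieces do the latter. So there are at most $\ell$ such pieces in total.

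Contract each piece in $U$ to a vertex, and keep the chosen edges between these pieces. Label each piece by the labels it supplies to the model, and by the vertices of $A$ to which $T$ or a chosen edge joins it. We obtain a minor of $U^A$ with at most $\ell$ vertices, and its components are frequent fragments. In the last case of the statement this holds because the model is connected and not contained in $U$, so each of these components has a label in $A$.

Each of these at most $\ell$ fragments has $2\ell$ witnesses with a common neighborhood, and at most $\ell$ of those meet $T$. We can therefore assign distinct witnesses, disjoint from $T$, to the fragments. Replacing the pieces in $U$ by models of the fragments in these witnesses gives a model of $Q$ in $J$, a contradiction. ∎

## 6 Ingredient 2: Bounding the labels needed to block a graph

This section proves Lemma 4.2. Fix an $\mathcal H$-elimination forest of $C$ of depth at most $\eta$. Every component of a $\mathcal Q$-minor-free graph has fewer than $h$ labels. So we may discard the members of $\mathcal Q$ with more than $h$ distinct labels. All remaining members have weight at most $q-h$, where $q=p^2+ph+p+h$. In this section, *fragment* means $q$-fragment and *blocked* means $(\mathcal H,\mathcal Q)$-blocked.

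A *partial solution* is a pair $(C',S)$ such that:

- $C'$ arises from $C$ by erasing occurrences;
- $S$ is a minimum $\mathcal H$-solution of $C$;
- $C'-S$ is $\mathcal Q$-minor-free.

A part is *intact* if none of its occurrences is erased. Thus $C$ is blocked exactly when it is intact in no partial solution. We give two ways of restoring erased occurrences.

### 6.1 The minor-free base case

The following lemma adapts the "Breaker" argument of [2, Section 6].

**Lemma 6.1.** *For each base $B$ there is a set $L_B$ of $O(\eta^2)$ labels with the following property. Let $(C',S)$ be a partial solution in which no occurrence in $B$ of a label of $L_B$ is erased. Then restoring all labels in $B$ gives a partial solution with the same set $S$, and no vertex of $P(B)\setminus S$ reaches a new label.*

*Proof.* If at most $\eta$ deletions make $B$ free of $\mathcal Q$-minors, let $B'=B$. Otherwise let $B'$ be an induced subgraph of $B$ that needs exactly $\eta+1$ deletions. Let $Y$ be a minimum set such that $B'-Y$ is $\mathcal Q$-minor-free.

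For $v\in Y\cup P(B)$, let $R(v)$ be the set of labels in the components of $B'-Y$ adjacent to $v$, together with the labels of $v$ if $v\in Y$. Put $(\eta+1)h$ labels of each $R(v)$ into $L_B$, or all of them if there are fewer.

By (1), $|S\cap V(B)|\le\eta$. So $S$ meets at most $\eta$ components of $B'-Y$, and these carry fewer than $\eta h$ labels in total. If $v\notin S$ and $|R(v)|\ge(\eta+1)h$, then $v$ would reach at least $h$ labels in $C'-S$, which is impossible. Hence $R(v)\subseteq L_B$ for every $v\in(Y\cup P(B))\setminus S$.

Consequently, a vertex of $B'-S$ has no erased label if it is connected to $Y\cup P(B)$ within $C[V(B')\cup P(B)]-S$. Every other vertex of $B'-S$ lies in a component of that graph contained in $B'-Y$. It follows that $B'-S$, with all its labels, is $\mathcal Q$-minor-free. Since $|S\cap V(B')|\le\eta$, we must be in the first case, and $B'=B$.

The erased occurrences in $B-S$ therefore lie in components of $C-S$ that are contained in $B-Y$. Restoring them creates no $\mathcal Q$-minor and does not affect $P(B)$. ∎

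### 6.2 Exchanging the solution on a part

Let $P$ be the set of pivots along a downward path that starts at the root. Let $A\subseteq P$, and let $W$ be a set of fragments. A part $D$ with $P(D)\subseteq P$ is *$(A,W)$-good* if it has a minimum $\mathcal H$-solution $Y$ such that, with all labels of $C$ present:

- $D-Y$ is $\mathcal Q$-minor-free, and
- every fragment of $(D-Y)^{A\cap P(D)}$ with a label in $A$ belongs to $W$.

Otherwise $D$ is *$(A,W)$-bad*. The *profile* of a partial solution $(C',S)$ at $P$ is the pair $(A,W)$, where $A=P\setminus S$ and $W$ is the set of fragments that have a label in $A$ and are frequent in $(C'-S,A)$.

**Lemma 6.2.** *There is a constant $\kappa$ such that the following holds for every partial solution $(C',S)$ with profile $(A,W)$ at $P$.*

*(a) If $D$ is $(A,W)$-good, there is a partial solution in which $D$ is intact and which agrees with $(C',S)$ outside $D$. If $P(D)=P$, then no vertex of $A$ reaches a label, or a vertex of $A$, that it did not reach before.*

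*(b) At most $\kappa\eta$ components of $C-P$ are both intact and $(A,W)$-bad.*

*Proof.* (a) Add a new, fully labeled copy of $D-Y$ to $C'-S$, joined to $A\cap P(D)$ in the same way as the original. By Lemma 4.1(b), the result is $\mathcal Q$-minor-free. Deleting the old vertices of $D$ gives the graph left by $S'=(S\setminus V(D))\cup Y$ after restoring the labels of $D$. Since $|S'|\le|S|$ and $\mathcal H\subseteq\mathcal Q$, this is a partial solution.

Each new component with a neighbor in $A$ contracts to a one-vertex member of $W$. A witness of that member already joined the same vertices of $A$ and carried the same labels. This proves the second statement.

(b) Let $D$ be intact and bad. Then either $|S\cap V(D)|>\mathrm{opt}_{\mathcal H}(D)$, or $(D-S)^A$ has a non-frequent fragment with a label in $A$. Apply (1) to the first alternative and Lemma 4.1(a) to the second. ∎

### 6.3 Types I and II

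Assume the additional hypotheses of Lemma 4.2. Erase occurrences from $C$ for as long as it remains blocked, and call the result $C$ again. It suffices to bound the number of distinct labels that remain.

**Counting profiles.** No member of the set $W$ of a profile has a label $z\in Z$. Otherwise $u$ of its witnesses, together with one of their common neighbors in $A$, would give a star with $u$ leaves labeled $z$, which belongs to $\mathcal Q$.

Name each pivot in $P$ by its position on the path, a number between $1$ and $\eta$. By Lemma 4.1(a), $W$ has $O(\eta)$ members. Each has fewer than $h$ distinct labels, so it is one of $\eta^{O(1)}$ possibilities. There are therefore $2^{O(\eta\log\eta)}$ possible profiles.

In type I, a member of $W$ cannot have two distinct labels in $A$, since its witnesses would give a $K_{2,u}$-minor. Then $W$ is a subset of a fixed set of $O(\eta)$ fragments, and there are $2^{O(\eta)}$ possible profiles.

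**Encoding an occurrence.** Fix an order on the children of every part. Consider an occurrence at a vertex $v$, and let $D$ be the part whose pivot is $v$, or the base containing $v$. Erasing this one occurrence gives, by minimality, a partial solution $(C',S)$. Let $(A,W)$ be its profile at $P(D)$, and let $C=D_0,D_1,\dots,D_j=D$ be the path from the root to $D$.

Every $D_i$ is $(A,W)$-bad. Otherwise Lemma 6.2(a) would restore the erased occurrence, and $C$ would not be blocked. For $1\le i\le j$, let $n_i$ be the number of bad siblings that precede $D_i$. All these siblings are intact components of $C-P(D)$. So Lemma 6.2(b) gives
$$n_1+\dots+n_j\le\kappa\eta.$$
There are $2^{O(\eta)}$ such sequences with $j\le\eta$.

The sequence, together with the profile written in terms of positions, determines $D$. Indeed, once $D_0,\dots,D_{i-1}$ are known, so are the first $i$ pivots. Whether a child of $D_{i-1}$ is bad depends only on the portion of the profile that involves these pivots. Then $D_i$ is the $(n_i+1)$-st bad child.

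Each part $D$ found in this way accounts for few labels. If $D$ is a base, the label belongs to $L_D$, since otherwise Lemma 6.1 would restore it. If $v$ is a pivot, it has at most $h$ labels: otherwise $v\in S$, and the occurrence could be restored at no cost. The number of labels is therefore at most $2^{O(\eta)}$ times the number of profiles. This proves the bounds for types I and II.

### 6.4 The general bound

The *height* of a part is the depth of the forest rooted at it.

**Lemma 6.3.** *There are numbers $b_0\le b_1\le\dots$ with $b_0=O(\eta^2)$ and $b_i\le(2^{\eta^{O(1)}}b_{i-1})^h$ such that the following holds. For each part $D$ of height $i$, and each $\Lambda\subseteq Z$ with $|\Lambda|\le h|P(D)|$, there is a set $L(D,\Lambda)$ of at most $b_i$ labels with this property.*

*Let $(C',S)$ be a partial solution in which no occurrence in $D$ of a label of $L(D,\Lambda)$ is erased, and in which the vertices of $P(D)\setminus S$ reach only labels of $\Lambda$. Then there is a partial solution that agrees with it outside $D$, in which $D$ is intact, and in which no vertex of $P(D)\setminus S$ reaches a new label or a new vertex of $P(D)$.*

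*Proof.* For a base, use Lemma 6.1. Otherwise let $v=v_D$ and $P=P(D)\cup\{v\}$.

**Choice of labels.** Let $\Lambda'\subseteq Z$ with $|\Lambda'|\le h|P|$. Consider every $A\subseteq P$ and every set $W$ of fragments over $A\cup\Lambda'$ that have fewer than $2h$ distinct labels each. For each such pair, *select* $\kappa\eta+1$ children of $D$ that are $(A,W)$-bad, or all of them if there are fewer. In total, $2^{\eta^{O(1)}}$ children are selected for $\Lambda'$.

Let $M(\Lambda')$ be the union of the sets $L(D',\Lambda')$ over these children $D'$, together with $h$ labels of $v$, or all labels of $v$ if it has fewer. A *step* replaces $\Lambda'$ by $\Lambda'\cup\{z\}$ for some $z\in M(\Lambda')$. Define $L(D,\Lambda)$ as the union of $M(\Lambda')$ over all $\Lambda'$ obtainable from $\Lambda$ in at most $h-1$ steps. This gives the recurrence for $b_i$.

**Restoring the pivot.** Given $(C',S)$, let $R$ be the set of labels reached by $v$, with $R=\emptyset$ if $v\in S$. Then $|R|<h$. Starting from $\Lambda$, take steps that add new labels of $R$ for as long as possible. We arrive at a set $\Lambda'$ with $R\cap M(\Lambda')\subseteq\Lambda'$.

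Erase all occurrences in $D$ of labels in $R\setminus\Lambda'$. No occurrence in $D$ of a label of $M(\Lambda')$ is now erased. If $v$ reaches $P(D)$, then $R\subseteq\Lambda$; otherwise the component of $v$ lies in $D$. In both cases, the vertices of $P\setminus S$ now reach only labels of $\Lambda'$.

If $v\notin S$, then $v$ has fewer than $h$ labels in $C$, since otherwise $h$ of them would be unerased. So all of them belong to $M(\Lambda')$ and none is erased. If $v\in S$, restore its labels.

**Restoring the children.** Apply the induction hypothesis to the children selected for $\Lambda'$, one after another. Each application preserves the hypotheses needed for the next. Afterwards all selected children are intact.

Now take the unselected children one after another. Let $(A,W)$ be the current profile at $P$. Every member of $W$ has fewer than $2h$ distinct labels, all in $A\cup\Lambda'$. So this pair was considered during the selection. By Lemma 6.2(b), at most $\kappa\eta$ selected children are $(A,W)$-bad, and hence every $(A,W)$-bad child was selected. The child under consideration is therefore good, and Lemma 6.2(a) makes it intact.

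None of these operations lets a vertex of $P\setminus S$ reach a new label or a new vertex of $P$. This proves the lemma. ∎

To finish the proof of Lemma 4.2, take $L=L(C,\emptyset)$. If $C|_L$ were not blocked, Lemma 6.3 would give a partial solution in which $C$ is intact, a contradiction. The recurrence gives $\log b_\eta\le h^\eta\eta^{O(1)}$, so $|L|=2^{2^{O(\eta)}}$. ∎

## 7 Lower bounds

### 7.1 Encoding formulas

Suppose that there are integers $s\ge0$ and $t\ge1$ such that $K_{s+1,t}$ has an $\mathcal F$-minor, while every disjoint union of isolated vertices and copies of $K_{s,3t}$ is $\mathcal F$-minor-free. For a connected family such integers exist: take the largest $s$ for which all graphs $K_{s,n}$ are $\mathcal F$-minor-free. Put $N=3t$.

For $c\in\{2,3\}$, a *$c$-switch* consists of sets $B_1,\dots,B_c$ of size $N$, a set $Y$ of size $s$, and *ports* $w_1,\dots,w_c$. Each vertex of $B_i$ is adjacent to all vertices outside $B_i\cup\{w_i\}$, and there are no other edges. A switch is in *state $i$* if the vertices left in it are $B_i$, $w_i$, and exactly $s$ others. The *canonical* state $i$ leaves $B_i\cup Y\cup\{w_i\}$, which induces $K_{s,N}$ and an isolated port.

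**Lemma 7.1.** *An $\mathcal F$-solution leaves at most $N+s+1$ vertices of a switch. If it leaves exactly that many, the switch is in some state $i$, and every vertex outside the switch that is adjacent to all of $B_i$ is deleted.*

*Proof.* Suppose at least $N+s+1$ vertices are left. At least $3t-2$ of them lie in $B_1\cup\dots\cup B_c$, so some $B_i$ retains at least $t$. At most $s$ surviving vertices can be adjacent to all of $B_i$. This covers every vertex of the switch outside $B_i\cup\{w_i\}$, and all statements follow. ∎

We encode conjunctions of clauses whose *terms* are Boolean literals or *atoms* $[r,x]$, where $r$ and $x$ are vertices of a given *host graph*. First split each clause with more than three terms into two halves, adding a fresh variable $y$ to one half and $\neg y$ to the other, and recurse. Pad shorter clauses by repeating terms.

Add to the host graph a 2-switch for each variable and a 3-switch for each clause, with one port for each term. States 1 and 2 of a variable mean true and false. To *tie* a vertex to the literal $y$, join it to the set $B_2$ of the switch of $y$. To tie it to $\neg y$, join it to $B_1$. Tie the port of each literal to that literal, and join the port of each atom $[r,x]$ to $r$ and $x$.

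Let $k_0$ be the number of switch vertices deleted when each switch retains $N+s+1$ vertices. The construction has three properties.

**(S)** Every $\mathcal F$-solution contains at least $k_0$ switch vertices. If it contains exactly $k_0$, the states define a truth assignment under which every surviving tied vertex has a true literal. Each original clause then has a true literal or an atom whose port survives.

**(C)** Given a truth assignment, choose in each original clause a true literal or an atom. Then $k_0$ switch vertices can be deleted so that what remains is a disjoint union of isolated vertices, copies of $K_{s,N}$, and the host graph with one new common neighbor of $r$ and $x$ for each chosen atom $[r,x]$.

**(D)** The switches created for an original clause with $m$ terms, including those of its fresh variables, induce a graph of treedepth $O(\log m)$.

Property (S) follows from Lemma 7.1, since one of $y,\neg y$ is false at each split. For (C), at each split make the fresh literal false in the half containing the chosen term, and choose the opposite literal in the other half. Then use canonical states. For (D), deleting the switch of $y$ separates the two halves, and the recursion has depth $O(\log m)$.

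### 7.2 On the degree of the polynomial kernels

*Proof of Theorem 1.2.* We reduce from $d$-CNF-SAT on $n$ variables, where each clause may be assumed to have exactly $d$ literals, with repetitions allowed. The budget is $k_0$, so by (S) a solution within budget avoids the host graph. The modulator $X$ consists of the switches of the $n$ original variables and, in type III, of a graph whose size is independent of $n$. Thus $|X|=O_\eta(n)$. By Proposition 3.4, it suffices to give a correct reduction in which $G-X$ has treedepth at most $\eta$.

**Type I.** Encode the formula directly, with an empty host graph. Correctness follows from (S) and (C). By (D), the treedepth is $O(\log d)$, so we can take $d=2^{\Omega(\eta)}$.

**Type II.** Let $m\ge u$ and $d=m!$. Index the literals of a clause as $\ell_\pi$, where $\pi$ ranges over the permutations of $[m]$, viewed as subsets of $[m]^2$. For this clause, add fresh isolated vertices $r_1,\dots,r_m,x_1,\dots,x_m$ to the host graph. Call $E\subseteq[m]^2$ *sparse* if each of its rows has fewer than $u$ entries. Replace the clause by $um^2$ copies of
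$$\bigvee_{\pi\subseteq E}\ell_\pi\ \vee\bigvee_{(i,j)\notin E}[r_i,x_j]\tag{3}$$
for each sparse $E$.

Suppose some $\ell_\pi$ is true. In (3), choose $\ell_\pi$ if $\pi\subseteq E$, and otherwise choose an atom from $\pi\setminus E$. The chosen atoms form vertex-disjoint graphs $K_{2,a}$, one for each pair $r_i,x_{\pi(i)}$. These are $\mathcal F$-minor-free in type II. So a satisfying assignment gives a solution by (C).

Conversely, take a solution of size $k_0$. Let $E$ consist of the pairs $(i,j)$ for which at least $u$ ports of $[r_i,x_j]$ survive. If row $i$ had $u$ entries, there would be a copy of $\Phi_u$ centered at $r_i$. So $E$ is sparse. Fewer than $um^2$ ports of atoms outside $E$ survive in total. By (S), one of the copies of (3) for this $E$ has a true literal.

A sparse set contains at most $u^m$ permutations, so (3) has at most $u^m+m^2$ terms. After deleting the $2m$ host vertices, (D) applies. The treedepth is therefore $O(m)$, and we can take $d=2^{\Omega(\eta\log\eta)}$.

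**Type III.** For a graph $J$, let $J^{(a)}$ be obtained by gluing a copy of $\Phi_a$, at its center, to each vertex of $J$. Call $J$ *safe* if $J^{(a)}$ is $\mathcal F$-minor-free for every $a$. Edgeless graphs are safe in type III, and safe graphs contain no $K_h$.

Take an edge-maximal safe graph $J$ on sufficiently many vertices. By Ramsey's theorem it has an independent set $x_1,\dots,x_d$. By maximality, we can fix $a$ such that $(J+e)^{(a)}$ has an $\mathcal F$-minor for every non-edge $e$ of $J$. The host graph consists of $J^{(a)}$, which we put in $X$, and of isolated vertices called *pointers*. All atoms will have the form $[r,x_i]$ for a pointer $r$.

In an assignment, each pointer takes at most one of the values $x_i$, and the atom $[r,x_i]$ is true if $r$ takes the value $x_i$. We claim that the encoding is faithful to this meaning.

If surviving ports joined a pointer to two distinct vertices $x_i,x_j$, the remaining graph would contain $(J+x_ix_j)^{(a)}$ as a minor. So (S) yields a satisfying assignment. Conversely, choose only true terms in (C). Then each pointer is joined to at most one $x_i$. The host graph with its new vertices is a subgraph of some $J^{(a')}$, apart from isolated vertices, and is $\mathcal F$-minor-free. This proves the claim.

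Pointers allow us to shorten clauses. Consider a clause with $m^2$ terms $T_{ij}$, where $i,j\in[m]$. Take two fresh pointers $r,r'$, and replace the clause by
$$\bigvee_{i\in[m]}[r,x_i],\qquad\bigvee_{j\in[m]}[r',x_j],$$
and, for all $i,j\in[m]$,
$$T_{ij}\ \vee\bigvee_{i'\in[m]\setminus\{i\}}[r,x_{i'}]\ \vee\bigvee_{j'\in[m]\setminus\{j\}}[r',x_{j'}].$$
These clauses hold exactly when $r$ and $r'$ take values $x_i$ and $x_j$ for which $T_{ij}$ is true. So satisfiability is preserved, and each new clause has fewer than $2m$ terms.

Let $d_i=4\cdot2^{2^i}$, so that $d_0=8$ and $d_{i+1}=(d_i/2)^2$. After padding, one replacement turns a clause with at most $d_{i+1}$ terms into clauses with at most $d_i$ terms. Starting from $d=d_i$, we reach clauses with at most eight terms after $i$ rounds. Once $X$ and the earlier pointers are removed, deleting the two pointers of a replacement separates the clauses it created. Hence $G-X$ has treedepth $2i+O(1)$, and we can take $d=2^{2^{\Omega(\eta)}}$. ∎

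### 7.3 Families containing disconnected graphs

*Proof of Theorem 1.4.* In both cases we use a connected graph $K$, a vertex $w\in V(K)$, and an integer $g\ge1$ with two properties:

- $g+1$ disjoint copies of $K$ have an $\mathcal F$-minor;
- $g$ disjoint copies of $K$ have none, even together with any number of isolated vertices and of copies of $K-w$ and $K_{s,N}$.

For $\{2K_2,P_3\}$, take $s=0$, $t=2$, $K=K_2$, and $g=1$. For a surface, take $s=2$ and choose $t$ so that $K_{3,t}$ does not embed. Let $K=K_5$, and let $g$ be the largest number of disjoint copies of $K_5$ that embed. This number is positive, and it is finite because Euler genus is additive over components [21]. The graphs $K_4$ and $K_{2,N}$ are planar, so adding them preserves embeddability.

Let $\varphi_1,\dots,\varphi_T$ be 3-CNF formulas on the same $n$ variables. For each of the $O(n^3)$ possible clauses $c$, introduce a variable $y_c$ and the clause $\neg y_c\vee c$. Encode this formula as in Section 7.1 with an empty host graph, and let $X$ consist of all the resulting vertices. Then $|X|=O(n^3)$.

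For each $j$, add $g$ copies of $K$. In each of them, tie $w$ to $y_c$ for every clause $c$ of $\varphi_j$. Set $k=k_0+gT-g$.

Suppose $\varphi_j$ is satisfiable. Take a satisfying assignment, and make $y_c$ true exactly for the clauses $c$ of $\varphi_j$. Apply (C), and delete $w$ from every copy of $K$ except the $g$ copies for $j$. These $g$ copies have no surviving neighbors in $X$. We obtain a solution of size $k$.

Conversely, a solution deletes at least $k_0$ vertices of $X$ and meets all but at most $g$ copies of $K$. If its size is at most $k$, both bounds are attained. Some copy of $K$, say one for $j$, is then untouched. By (S), all variables $y_c$ with $c$ a clause of $\varphi_j$ are true, and all clauses $\neg y_c\vee c$ hold. So $\varphi_j$ is satisfiable.

We have computed in polynomial time one instance that expresses the OR of $T$ instances of 3-SAT, with a parameter polynomial in $n$. This is an OR-cross-composition, and it rules out a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$ [1]. ∎

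Theorem 1.1 measures elimination distance with respect to $\widehat{\mathcal F}$, and it is unlikely that $\mathcal F$ could be used instead. Let $\mathcal F$ consist of the disjoint union of $K_4$ and $C_5$. The reduction of Dekker and Jansen [6, Theorem 2] transforms CNF-SAT on $n$ variables into $\{C_5\}$-Minor Deletion with a modulator of size $O(n)$ to $K_4$-minor-free graphs. Adding $k+1$ disjoint copies of $K_4$ gives an equivalent instance of $\mathcal F$-Minor Deletion, in which every component of $G-X$ is $\mathcal F$-minor-free. Theorem 1.1 with $\mathsf{ed}_{\mathcal F}$, combined with [10, 15], would thus give CNF-SAT a polynomial Turing kernel in $n$. This is conjectured to be impossible [16].

## 8 Discussion and further research

The results above determine the growth of the degree for every connected family, and show that the lifting theorem survives for disconnected graphs as a Turing kernel but not as an ordinary one. Three questions remain open.

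First, we do not characterize all minor-closed classes whose modulators allow a polynomial kernel. Elimination distance is the right criterion for the biconnected families treated in [2], but not for all connected ones [3, 13]. For Component Order Connectivity, Greilhuber and Sharma [13] conjecture a characterization by blocking sets, and [12] shows the limits of such criteria in general.

Second, some families with disconnected members do allow an ordinary lifting. For instance, the $\{2K_2,K_3\}$-minor-free graphs are those with a vertex cover of size at most one, so this problem is Vertex Cover with the budget shifted by one. It would be interesting to classify these families.

Third, for type III families without a planar member, the upper bound for elimination distance still depends on a polynomial kernel by solution size. Whether one always exists is open. For Planar Vertex Deletion, an approximate kernel is known [14].

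## References

[1] H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28, 2014.

[2] M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. STACS 2026. Numbering follows the full version, arXiv:2512.13210.

[3] M. Bougeret, B. M. P. Jansen, I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of vertex cover admit a polynomial kernel. *SIAM J. Discrete Math.* 36, 2022.

[4] M. Bougeret, I. Sau. How much does a treedepth modulator help to obtain polynomial kernels beyond sparse graphs? *Algorithmica* 81, 2019.

[5] J. Bulian, A. Dawar. Fixed-parameter tractable distances to sparse graph classes. *Algorithmica* 79, 2017.

[6] D. J. C. Dekker, B. M. P. Jansen. Kernelization for feedback vertex set via elimination distance to a forest. *Discrete Appl. Math.* 346, 2024.

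[7] H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.

[8] H. Donkers, B. M. P. Jansen. A Turing kernelization dichotomy for structural parameterizations of $\mathcal F$-Minor-Free Deletion. *J. Comput. Syst. Sci.* 119, 2021.

[9] F. V. Fomin, B. M. P. Jansen, M. Pilipczuk. Preprocessing subgraph and minor problems: When does a small vertex cover help? *J. Comput. Syst. Sci.* 80, 2014.

[10] F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-Deletion: Approximation, kernelization and optimal FPT algorithms. FOCS 2012.

[11] J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. Syst. Sci.* 84, 2017.

[12] A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. IPEC 2026; arXiv:2610.18719.

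[13] J. Greilhuber, R. Sharma. A dividing line for structural kernelization of Component Order Connectivity via distance to bounded pathwidth. arXiv:2603.22240, 2026.

[14] B. M. P. Jansen, M. Włodarczyk. Lossy planarization: A constant-factor approximate kernelization for planar vertex deletion. *SIAM J. Comput.* 54, 2025.

[15] A. Gupta, E. Lee, J. Li, P. Manurangsi, M. Włodarczyk. Losing treewidth by separating subsets. SODA 2019.

[16] D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica* 71, 2015.

[17] E.-M. C. Hols, S. Kratsch, A. Pieterse. Elimination distances, blocking sets, and kernels for vertex cover. *SIAM J. Discrete Math.* 36, 2022.

[18] B. M. P. Jansen, H. L. Bodlaender. Vertex cover kernelization revisited. *Theory Comput. Syst.* 53, 2013.

[19] B. M. P. Jansen, A. Pieterse. Polynomial kernels for hitting forbidden minors under structural parameterizations. *Theor. Comput. Sci.* 841, 2020.

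[20] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.

[21] B. Mohar, C. Thomassen. *Graphs on Surfaces.* Johns Hopkins University Press, 2001.

[22] N. Robertson, P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
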